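# The critical window of spin glasses in the non-extensive regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ising spin glass on a ring of $N$ sites, with coupling variance proportional to $r^{-2\sigma}$, is non-extensive for $0\le\sigma<1/2$. Simulations by Wittmann and Young indicate that its transition temperature is that of the Sherrington–Kirkpatrick (SK) model. We prove a finer statement. For every $\sigma<1/2$, the joint law of the overlaps throughout the critical window, of width $N^{-1/3}$, is asymptotically that of the SK model. However, the center of the window is displaced, by an amount of order $N^{4\sigma-2}$ when $\sigma>1/4$, and we compute the amplitude. Consequently SK finite-size scaling about $T=1$ holds precisely when $\sigma<5/12$. For $5/12<\sigma<1/2$, the susceptibility at $T=1$ grows like $N^{2-4\sigma}$ instead of $N^{1/3}$, and the Binder ratio tends to zero.

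## I. Introduction

One-dimensional spin glasses whose coupling variance decays as $r^{-2\sigma}$ [1] are widely used as substitutes for short-range models in high dimension. When $\sigma<1/2$ the variances are not summable and must be rescaled with the number of spins $N$. Mori [2] argued with replicas that the rescaled model has the SK free energy.

Wittmann and Young [3] tested this by simulation. For the spin glass susceptibility and the Binder ratio they assumed the finite-size scaling forms

$$
\chi_{SG}=N^{1/3}\,\tilde\chi\big((T-T_c)N^{1/3}\big),\qquad g=\tilde g\big((T-T_c)N^{1/3}\big),\tag{1}
$$

and at $\sigma=1/4$ they found $T_c$ consistent with the SK value $1$. They also obtained analogous evidence for a diluted model.

Rigorous comparisons with the SK model are available in the thermodynamic limit. They include the interpolation argument of Franz and Toninelli for Kac interactions [4], the solution of balanced multi-species models [5], and recent work on free energies and local overlaps in high dimension [6]. These results do not resolve the scale $N^{-1/3}$ in Eq. (1).

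For the SK model itself that scale is now understood. Talagrand [7] treated the approach to the window from high temperature. Du and Huang [8,9] proved that at $T=1$ the quenched law of $N^{1/3}q$, with $q$ the overlap, converges in distribution to a random measure $\mathfrak P$ built from the Airy$_1$ process. They also proved that $N^{-1/3}\chi_{SG}$ tends to a constant $\chi_*\in(0,\infty)$. Critical results have since been transferred to non-Gaussian couplings of *equal* variance [10,11]. Unequal variances have been treated for the related problem of random matrix edge statistics [12], but not, to our knowledge, for the critical overlap of the non-extensive spin glass.

Here we show that the SK critical window occurs for all $\sigma<1/2$, about a size-dependent temperature. The displacement of this temperature vanishes as $N\to\infty$, in agreement with Refs. [2,3], but it exceeds the width of the window once $\sigma>5/12$. No fixed order of perturbation theory locates the window for all $\sigma<1/2$, so we control a cavity expansion to arbitrary order.

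Section II defines the models, and Sec. III develops the expansion. The main theorems are stated and proved in Sec. IV and discussed in Sec. V. Two tail estimates are proved in the appendices.

## II. Models

The Hamiltonian is $\mathcal H=-\sum_{i<j}J_{ij}S_iS_j$, with $S_i=\pm1$. The $J_{ij}$ are independent centered Gaussians of variance $K_{ij}$, where $K$ is symmetric, with zero diagonal and unit row sums. We write $B=1/T^2$ and $\nu(\cdot)=[\langle\cdot\rangle]_{\rm av}$.

For a pair $e=\{a,b\}$ of distinct replicas, set

$$
\tau_i^e=S_i^aS_i^b,\qquad q^e=N^{-1}\sum_i\tau^e_i,\qquad q=q^{\{1,2\}}.
$$

Then $\chi_{SG}=N\nu(q^2)$ and $g=\frac12\big(3-\nu(q^4)/\nu(q^2)^2\big)$. The SK model has variances $1/N$.

We make two assumptions, uniformly in $N$.

* **(H1)** Every row satisfies $\|K_{i\cdot}\|_p\le C_0N^{-\gamma}$, where $\gamma=1/(2k_0)$ for some integer $k_0\ge2$, and $p=1/(1-\gamma)$.
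* **(H2)** On vectors of sum zero, the eigenvalues of $K$ are at most $1-c_0$, where $0<c_0<1$.

The small parameter is

$$
\varepsilon^2=\max_i\sum_jK_{ij}^2,\qquad N^{-1}\le\varepsilon^2\le C_0^2N^{-2\gamma}.
$$

Throughout, $N$ is large and $c,C$ are positive constants independent of $N$. Let $P$ be the matrix with all entries $1/N$, and put $D=K-P$.

The *power-law chain* is the undiluted model of Ref. [3]:

$$
K_{ij}=\frac{r_{ij}^{-2\sigma}}{\sum_{k\ne i}r_{ik}^{-2\sigma}},\qquad r_{ij}=\frac N\pi\sin\frac{\pi|i-j|}{N}.
$$

Comparison with an integral shows that the denominator is $I_\sigma N^{1-2\sigma}+O(1)$, where

$$
I_\sigma=\pi^{2\sigma}\int_0^1(\sin\pi x)^{-2\sigma}\,dx .
$$

Thus (H1) holds once $2\sigma p<1$. Also $K_{ij}\ge c/N$ for $i\ne j$. The matrix $K-cP$ therefore has absolute row sums $1-c+2c/N$, and it agrees with $K$ on vectors of sum zero. This gives (H2). Finally,

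$$
\varepsilon^2=N^{-1}\operatorname{tr}K^2=
\begin{cases}O(N^{-1}\log N),&\sigma\le1/4,\\[2pt]
2\zeta(4\sigma)I_\sigma^{-2}N^{4\sigma-2}\big(1+O(N^{-c})\big),&1/4<\sigma<1/2.\end{cases}\tag{2}
$$

## III. Method

We interpolate between the SK model and the model of interest by giving $J_{ij}/T$ the variance $V_{ij}$, where

$$
V=BP+\lambda D,\qquad\lambda=tB,\qquad 0\le t\le1,\qquad \tfrac12\le B\le1+N^{-\gamma}.
$$

The aim is to show that a change in $\lambda$ can be compensated by a change in $B$. The basic tool is the cavity interpolation of Ref. [7].

### A. Replica sums

Our test functions are

$$
f=\exp\Big(N\sum_ey^eq^e\Big),\qquad |y|=\sum_e|y^e|\le N^{-\gamma},
$$

where the complex numbers $y^e$ vanish unless $e\subset\{1,\dots,n\}$, with $n$ fixed. Since $\nu(q^e)=0$, Jensen's inequality gives $\nu(|f|)\ge1$.

Let $X$ be an expression in which finitely many replica labels are summed over $\{1,\dots,m\}$. By exchangeability, $\nu(fX)$ is a polynomial in $m$ for large $m$. Denote the value of this polynomial at $m=0$ by $[\![X]\!]$.

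This is a finite linear combination of ordinary averages over a bounded number of replicas, so no analytic continuation is assumed. Algebraic identities valid for all $m$ are preserved, and nested sums can be evaluated one at a time.

Gaussian integration by parts takes the form

$$
\frac{\partial}{\partial V_{ij}}[\![X]\!]=\Big[\!\!\Big[X\sum_e\tau_i^e\tau_j^e\Big]\!\!\Big].\tag{3}
$$

For $X=1$ this is the usual formula with coefficients $1$, $-n$ and $n(n+1)/2$, and the general case follows term by term. The right side vanishes for $i=j$, because $\sum_e1=m(m-1)/2$. Hence, along any path $(B(t),\lambda(t))$,

$$
\frac{d}{dt}\nu(f)=\frac N2\Big(B'\,[\![\Sigma]\!]+\lambda'\,[\![Q]\!]\Big),\qquad
\Sigma=\sum_e(q^e)^2,\quad Q=\frac1N\sum_e\tau^e\cdot D\tau^e.\tag{4}
$$

### B. Diagrams

A *weight* is a vector $w$ with

$$
\sum_jw_j=0,\qquad\|w\|_p\le CN^{-\gamma},\qquad\|w\|_2\le C\varepsilon .
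$$

By Hölder's inequality, $\|w\|_1\le C$. The rows of $D$ are weights.

Let $\mathcal D$ be the set of complex $\lambda$ within distance $c_0/4$ of $[0,1]$, and let $G=(1-\lambda D)^{-1}$. Then $D$ and $G$ map weights to weights, uniformly on $\mathcal D$. Indeed, $D$ has norm at most $2$ on every $\ell^r$, and $G$ is bounded on $\ell^2$ by (H2). By (H1) and Young's inequality for kernels, $\|Dw\|_{r'}\le CN^{-\gamma}\|w\|_r$ when $1/r'=1/r-\gamma$. Therefore $\|D^{k_0}w\|_2\le CN^{-1/2}\|w\|_1$. The $\ell^p$ bound now follows from

$$
G=\sum_{j<k_0}(\lambda D)^j+G(\lambda D)^{k_0},\qquad\|\cdot\|_p\le N^{1/p-1/2}\|\cdot\|_2 .
$$

We use the following terms.

* A *factor* is one of $q^e$, $y^e$, or $w\cdot\tau^e$ with $w$ a weight. The last kind is called a *mode*.
* A *diagram* is a product of factors, summed over all assignments of distinct values to a nonempty set of replica labels. Each label must occur an even number of times, possibly zero.
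* A *rooted* diagram also contains $S_i^A=\prod_{a\in A}S_i^a$, which is included in the count of occurrences.
* An unrooted diagram without modes is *global*.

Products of diagrams, and sums over unrestricted labels, become linear combinations of diagrams when sorted by coincidences of labels.

Put $\delta=\gamma^2/5$ and $d=\lceil2/\delta\rceil$. By Lemma A in Appendix A, each factor is $O(N^{-\delta})$ outside an event of probability $\exp(-cN^{1-\gamma/2})$. All factors are bounded, and $|f|\le\exp(N^{1-\gamma})$. So a diagram $X$ with at least $d$ factors satisfies

$$
[\![X]\!]=O(N^{-2})\,\nu(|f|).
$$

We call such errors negligible, and write $X\simeq Y$ if $[\![X-Y]\!]$ is negligible. All power series below are truncated at degree $d$.

### C. Removing one site

Fix a site $i$ and define

$$
H_i^e=\bar H^e+u_i^e,\qquad\bar H^e=Bq^e+y^e,\qquad u_i^e=\lambda(D\tau^e)_i .
$$

A superscript $\circ$ means that the contribution of site $i$ has been deleted from each factor. A mode $w\cdot\tau^e$ thereby loses $w_i\tau_i^e$, and $q^e$ loses $\tau_i^e/N$. We call the number $w_i$, or $1/N$, the *contact* of the factor. Every contact is $O(\varepsilon)$. The contact of $u_i^e$ is $-\lambda/N$.

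Let Av denote the uniform average over the replicas of a single spin. With $W=\sum_e\tau^eH^e$, define the power series

$$
M_A(H)=\frac{\operatorname{Av}(S^Ae^{W})}{\operatorname{Av}(e^W)},\qquad
\mathcal C_{ee'}(H)=\frac{\partial M_e}{\partial H^{e'}}=M_{e\triangle e'}-M_eM_{e'} .
$$

Their terms are sums over labels with coefficients independent of $m$. We have $M_\emptyset=1$ and $M_e=H^e+O(H^2)$.

**Lemma 1.** *Inside a rooted diagram whose product of factors is $F$,*

$$
S_i^AF\simeq M_A(H_i)F+(\text{unrooted terms with at least one contact}).
$$

*Each term arises from $F$ by appending factors from $H_i$ and replacing some factors by their contacts. The finite list of terms does not depend on $i$, $N$, $f$ or the weights. If $A=e$ and $x=w\cdot\tau^{e'}$ is a factor of $F$, the terms whose only contact is that of $x$ sum to $w_i\,\mathcal C_{ee'}(H_i)F/x$.*

*Proof.* Multiply all variances $V_{ij}$ at site $i$ by $s\in[0,1]$, and indicate this by a subscript $s$. By Eq. (3), each derivative in $s$ inserts $\sum_e\tau_i^eh^e$, where $h^e=H_i^{e\circ}-y^e$. Since $h^e$ is bounded, Gronwall's inequality gives $\nu_s(Y)\le C\nu(Y)$ for any $Y\ge0$ depending on a bounded number of replicas. Taylor expansion about $s=1$ therefore has a negligible remainder, and $[\![X]\!]_0$ equals $[\![X\exp(-\sum_e\tau_i^eh^e)]\!]$ up to a negligible error.

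Take $X=S_i^{A'}F^\circ\exp(-\sum_e\tau_i^ey^e)$ with $A'\neq\emptyset$. Then $fX$ depends on site $i$ only through $S_i^{A'}$. At $s=0$ the spins at $i$ are independent uniform signs, so $[\![X]\!]_0=0$. Thus

$$
S_i^{A'}F^\circ e^{-W^\circ}\simeq0,\qquad W^\circ=\sum_e\tau_i^eH_i^{e\circ}.\tag{5}
$$

The series $(S_i^A-M_A(H_i^\circ))e^{W^\circ}$ has zero average over site $i$. It is therefore a sum of terms $S_i^{A'}$, with $A'\ne\emptyset$, multiplied by monomials in $H_i^\circ$. Applying Eq. (5) to each term gives $S_i^AF^\circ\simeq M_A(H_i^\circ)F^\circ$. Consequently

$$
S_i^AF\simeq M_A(H_i)F+\big[M_A(H_i^\circ)F^\circ-M_A(H_i)F\big]+S_i^A(F-F^\circ).
$$

Expanded in the original factors, the last two parts consist of rooted diagrams with at least one contact. Repeat the procedure on these. After $d$ rounds, every term that is still rooted has at least $d$ contacts and is negligible.

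For the last assertion, the first round produces $w_i(S_i^{e\triangle e'}-\tau_i^{e'}M_e)F/x$. The part of the second round without further contacts turns this into $w_i\,\mathcal C_{ee'}F/x$. ∎

### D. Removing all modes

**Lemma 2.** *A diagram with $k\ge1$ modes is $\simeq$ a linear combination of a bounded number of global diagrams, with coefficients $O(\varepsilon^{\max(k,2)})$. The coefficients do not depend on $f$. They extend analytically, with the same bound, to $|B|\le2$ and $\lambda\in\mathcal D$.*

*Proof.* Write the product of factors as $(w\cdot\tau^e)F$, and let $w'=Gw$. Then $w\cdot\tau^e=\sum_iw_i'(\tau_i^e-u_i^e)$. By Lemma 1 and $\sum_iw_i'=0$,

$$
(w\cdot\tau^e)F\simeq\sum_iw_i'\big[M_e(\bar H+u_i)-M_e(\bar H)-u_i^e\big]F+\sum_iw_i'\,(\text{terms with contacts}).\tag{6}
$$

Every monomial in the square bracket has degree at least two and contains some $u_i$. A term from the first sum therefore has at least one more factor than the original diagram, and at least $k$ modes. The sum over $i$ costs only $\|w'\|_1\le C$.

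A term with $j\ge1$ contacts has lost at most $j+1$ factors, and retains at least $k-j-1$ modes. As a function of $i$, each contact has $\ell^2$ norm $O(\varepsilon)$, and so does $w'$. By the Cauchy–Schwarz inequality, the total coefficient of such a term is $O(\varepsilon^{j+1})$.

Define the order of a term as its number of factors plus three times the number of contacts it has accumulated. Each application of Eq. (6) raises the order by at least one. Since $\varepsilon\le N^{-3\delta}$, terms of order at least $d$ are negligible. After $d$ applications, only global diagrams remain.

At no step does the number of modes plus the accumulated power of $\varepsilon$ decrease. Moreover, the last mode can disappear only in a step with a contact, which supplies at least $\varepsilon^2$. This proves the bound. The coefficients are polynomials in $B$, $\lambda$ and the entries of the weights and of $G$. Their estimate used only the norms of weights, so it also holds for complex parameters. ∎

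### E. The effective change of temperature

Let $\rho=\max|q^e|$, the maximum being over the bounded number of replicas that occur. Put $\eta=\varepsilon^3+N^{-1}\operatorname{tr}|K|^3$.

**Proposition 3.** *There is an analytic function $\kappa(B,\lambda)=O(\varepsilon^2)$ on $\{|B|\le2\}\times\mathcal D$, independent of $f$, such that*

$$
[\![Q]\!]=\kappa\,[\![\Sigma]\!]+O(\varepsilon^2)\,\nu\Big(|f|\big(N^{-1}+\rho^3+|y|\rho+|y|^2\big)\Big),\tag{7}
$$

$$
\kappa=-6B^2\lambda\,N^{-1}\operatorname{tr}K^2+O(\eta).\tag{8}
$$

*Proof.* Let $\Phi_k=D(\lambda DG)^k$ and $Q_k^{ee'}=N^{-1}\tau^e\cdot\Phi_k\tau^{e'}$. Then

$$
Q_k^{ee'}=N^{-1}\sum_i(\tau_i^e-u_i^e)\,x_i^{e'},\qquad x_i^{e'}=(G\Phi_k\tau^{e'})_i .
$$

Here $x_i^{e'}$ is a mode, and $\sum_ix_i^{e'}=0$. Its contact $(G\Phi_k)_{ii}$ is $O(\varepsilon^2)$, because $D_{ii}=-1/N$ and $(DAD)_{ii}=O(\varepsilon^2)$ for any matrix $A$ of bounded norm.

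Apply Lemma 1 to this expression, multiplied by any product of factors $q$ and $y$, and expand in $u_i$. The term without contacts and without $u_i$ sums to zero. Writing $\mathcal C=\mathcal C(\bar H)$ and $t_k=N^{-1}\operatorname{tr}(G\Phi_k)=O(\varepsilon^2)$, we obtain

$$
Q_k^{ee'}\simeq t_k\,\mathcal C_{ee'}+\sum_{e''}(\mathcal C-1)_{ee''}\,Q_{k+1}^{e''e'}+\text{rest}.
$$

Each term of the rest has at least three modes, or a mode and a contact, or at least two contacts. All these contacts are $O(\varepsilon^2)$. By Lemma 2, the rest reduces to global diagrams with coefficients $O(\varepsilon^3)$.

The series $\mathcal C-1$ has no constant term, so $d$ iterations give

$$
Q\simeq\sum_{k<d}t_k\operatorname{Tr}\big[(\mathcal C-1)^k\mathcal C\big]+(\text{global diagrams with coefficients }O(\varepsilon^3)),\tag{9}
$$

where Tr is the trace over replica pairs. We now classify the global diagrams.

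* A diagram with no factors equals $m(m-1)\cdots$, which vanishes at $m=0$.
* A diagram with exactly one factor is excluded by parity.
* If the only factors are two $q$'s, parity forces them to carry the same pair. At $m=0$ this gives a constant multiple of $\Sigma$.
* In every other diagram, the product of factors is $O(\rho^3+|y|\rho+|y|^2)$.

Define $\kappa$ as the total coefficient of $\Sigma$ in Eq. (9). This proves Eq. (7).

To compute $\kappa$, set $y=0$. Then $\operatorname{Tr}(\mathcal C-1)=-\sum_eM_e^2$ has quadratic part $-B^2\Sigma$. The linear part of $\mathcal C_{ee'}$ is $Bq^{e\triangle e'}$ when $e$ and $e'$ share exactly one label, and is zero otherwise. So $\operatorname{Tr}(\mathcal C-1)^2$ has quadratic part $2(m-2)B^2\Sigma$. At $m=0$ we find

$$
\kappa=-B^2(t_0+5t_1+4t_2)+O(\varepsilon^3).
$$

Both $t_0$ and $t_1$ equal $\lambda N^{-1}\operatorname{tr}K^2+O(\eta)$, while $t_2=O(\eta)$. This gives Eq. (8). ∎

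## IV. Results

We first treat a general variance profile. Subscripts on $\nu$ indicate the model and the value of $B=1/T^2$.

**Theorem 1.** *Assume (H1) and (H2). There are numbers $B_N=1+O(\varepsilon^2)$, satisfying*

$$
B_N=1+\frac3N\operatorname{tr}K^2+O\Big(\varepsilon^3+\frac1N\operatorname{tr}|K|^3\Big),\tag{10}
$$

*with the following property. Fix $n$, $b>0$ and $z_0>0$. For $-N^{-\gamma}\le v\le bN^{-1/3}$, put*

$$
\theta=\max(|v|,N^{-1/3}),\qquad\xi=(N\theta)^{-1/2},\qquad X^e=q^e/\xi .
$$

*Then, uniformly in $v$ and in complex $z^e$ with $|z^e|\le z_0$,*

$$
\Big|\nu_{K,\,B_N+v}\big(e^{\sum_ez^eX^e}\big)-\nu_{SK,\,1+v}\big(e^{\sum_ez^eX^e}\big)\Big|\le\varepsilon^2e^{C\sqrt{\log N}},\tag{11}
$$

*where $e$ runs over the pairs in $\{1,\dots,n\}$. The same bound holds for each fixed joint moment of the $X^e$.*

*Proof. Step 1: the path.* Take $\lambda=tB(t)$, where

$$
B'=-\frac{B\,\kappa(B,tB)}{1+t\,\kappa(B,tB)} .\tag{12}
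$$

This choice makes $B'+\lambda'\kappa=0$. The right side of Eq. (12) is $O(\varepsilon^2)$, and by Cauchy's estimate so is its derivative in $B$.

Define $B_N$ as the value at $t=1$ of the solution with $B(0)=1$. Along that solution, Eq. (8) gives $B'=6tN^{-1}\operatorname{tr}K^2+O(\eta)$, which proves Eq. (10).

Now follow the solution with $B(1)=B_N+v$, and write $\nu_t$ for the average along it. By Gronwall's inequality, $B(0)=1+v+O(\varepsilon^2|v|)$. Equations (4) and (7) give

$$
\Big|\frac d{dt}\nu_t(f)\Big|\le C\varepsilon^2\,\nu_t\Big(|f|\big(1+N\rho^3+N|y|\rho+N|y|^2\big)\Big).\tag{13}
$$

*Step 2: tails along the path.* For real $y>0$ define

$$
\Lambda_t(y)=\log\nu_t(e^{Nyq}),\qquad\omega(y)=\min(\sqrt y,\,y/\theta),\qquad\ell(y)=\sup_t\frac{\Lambda_t(y)}{Ny\,\omega(y)} .
$$

Let $y_*$ solve $Ny_*\omega(y_*)=\log N$. Lemma B in Appendix B gives $\Lambda_0(y)\le C_1Ny\,\omega(y)$ for $y\ge y_*$.

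Take $y_*\le y\le N^{-\gamma}$, and let $\tilde\nu$ be $\nu_t$ tilted by $e^{Nyq}$. The Cauchy–Schwarz inequality and the symmetry of the law of $q$ give $\tilde\nu(e^{Ny|q^e|})\le2e^{\Lambda_t(2y)}$ for every $e$. Hence, for $k\le3$,

$$
\tilde\nu(\rho^k)\le C\Big(\frac{1+\Lambda_t(2y)}{Ny}\Big)^k\le C\big(1+\ell(2y)\big)^k\omega(y)^k .
$$

Insert this in Eq. (13), use $\omega^2\le y\le\omega$, and integrate in $t$. The result is

$$
\ell(y)\le C_1+C\varepsilon^2\big(1+\ell(2y)\big)^3.\tag{14}
$$

Since $|q|\le1$, we always have $\ell\le1/\omega$. In particular, $\ell(2y)\le CN^{\gamma/2}$ for $y\ge N^{-\gamma}/2$. Because $\varepsilon^2N^{3\gamma/2}\to0$, Eq. (14) gives $\ell\le C_1+1$ on $[N^{-\gamma}/2,N^{-\gamma}]$. It then extends this same bound, by successive halvings of $y$, down to $y_*$.

Thus $\Lambda_t(y_*)\le C\log N$. From $\omega\le y/\theta$ we get $N\xi y_*\ge\sqrt{\log N}$, so $\nu_t(e^{\sqrt{\log N}\,|X^e|})\le N^C$. Jensen's inequality now gives, for each fixed $z>0$,

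$$
\nu_t\big(e^{z|X^e|}\big)\le e^{C\sqrt{\log N}}.\tag{15}
$$

*Step 3: comparison.* Take $y^e=z^e/(N\xi)$ in Eq. (13). Since $N\xi^3\le1$, Hölder's inequality and Eq. (15) bound the right side by $\varepsilon^2e^{C\sqrt{\log N}}$. Integration in $t$ proves Eq. (11) with $B(0)$ in place of $1+v$.

For the SK model, Eqs. (4) and (15) give

$$
|\partial_B\nu_{SK,B}(f)|\le\theta^{-1}e^{C\sqrt{\log N}}\tag{16}
$$

whenever $\max(|B-1|,N^{-1/3})$ is comparable to $\theta$ and $B\le1+CN^{-1/3}$. As $|B(0)-1-v|\le C\varepsilon^2\theta$, we may replace $B(0)$ by $1+v$. The statement about moments follows from Cauchy's formula in $z$. ∎

As a check on Eq. (10), consider a Bethe lattice of degree $z$ with $K_{ij}=1/z$. The instability condition $(z-1)[\tanh^2(J/T)]_{\rm av}=1$ gives $1/T^2=1+3/z+O(z^{-2})$, with the same coefficient $3$.

We now specialize to the chain. For $1/4<\sigma<1/2$, define

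$$
A_\sigma=6\,\zeta(4\sigma)/I_\sigma^2 .
$$

By the *scaling observables* we mean $N^{-1/3}\chi_{SG}$ and $g$.

**Theorem 2.** *Consider the power-law chain with $0\le\sigma<1/2$, and fix $b\in\mathbb R$.*

*(a) The scaling observables at $1/T^2=B_N+bN^{-1/3}$ differ from those of the SK model at $1/T^2=1+bN^{-1/3}$ by at most $N^{\max(-1,\,4\sigma-2)+o(1)}$. At $1/T^2=B_N$, the quenched law of $N^{1/3}q$ converges in distribution to $\mathfrak P$, and $N^{-1/3}\chi_{SG}\to\chi_*$.*

*(b) For $\sigma\le1/4$, $B_N=1+O(N^{-1}\log N)$. For $\sigma>1/4$,*

$$
B_N=1+A_\sigma N^{4\sigma-2}\big(1+O(N^{-c})\big).
$$

*(c) At the unshifted temperature $1/T^2=1+bN^{-1/3}$ there are three cases.*

* *If $\sigma<5/12$, the scaling observables differ by $o(1)$ from those of the SK model at the same temperature.*
* *If $\sigma=5/12$, they differ by $o(1)$ from those of the SK model with $b$ replaced by $b-A_{5/12}$.*
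* *If $5/12<\sigma<1/2$, then $\chi_{SG}=(1+o(1))\,N^{2-4\sigma}/A_\sigma$ and $g\to0$.*

*Proof.* We need a standard cavity relation for the SK model (compare Ref. [7]). For $k=1,3$,

$$
(1-B)\,\nu(q^{k+1})=\frac kN\nu(q^{k-1})+O\big(\nu(|q|^{k+2})+N^{-(k+2)/2}\big).
$$

To obtain it, write $\nu(q^{k+1})=\nu(\tau_Nq^k)$ with $q=q^\circ+\tau_N/N$, and use the parameter $s$ of Lemma 1 at site $N$. The function $\nu_s(\tau_N(q^\circ)^k)$ vanishes at $s=0$, where its derivative is $B\nu_0((q^\circ)^{k+1})$. Its second derivative, and the error in replacing $\nu_0$ by $\nu$, are both $O(\nu(|q^\circ|^{k+2}))$. Replacing $q^\circ$ by $q$ costs no more than the stated error.

In terms of $X=q/\xi$, with $B=1+v$, the relation reads

$$
-\frac v\theta\,\nu(X^{k+1})=k\,\nu(X^{k-1})+O\big(N\xi^3\nu(|X|^{k+2})+N^{-1/2}\big).\tag{17}
$$

(a) By Eq. (15), every fixed moment of $X$ is at most $N^{o(1)}$. Equation (17) with $k=1$, together with $\nu(|X|^3)^2\le\nu(X^2)\nu(X^4)$, then gives $\nu(X^2)\ge N^{-o(1)}$. So the moment comparison in Theorem 1 applies to the ratio defining $g$ as well as to $\chi_{SG}$. Equation (2) gives the rate.

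For the quenched law, note that

$$
\Big[\prod_k\langle e^{iz_kX}\rangle\Big]_{\rm av}=\nu\Big(\exp i\sum_kz_kX^{\{2k-1,2k\}}\Big).
$$

By Theorem 1, these quantities and $\nu(X^2)$ have the same limits as in the SK model. They determine the law of the random measure, and the second moment gives tightness. The SK limits are Theorem 1.1 and Corollary 1.2 of Ref. [9].

(b) For $\sigma\le1/4$, use $B_N=1+O(\varepsilon^2)$. For $\sigma>1/4$, the matrix $K$ is circulant, so the Hausdorff–Young inequality gives

$$
N^{-1}\operatorname{tr}|K|^3\le\Big(\sum_jK_{1j}^{3/2}\Big)^2=O\big(N^{-1}\log^2N+N^{6\sigma-3}\big).
$$

This is $O(\varepsilon^2N^{-c})$. Now use Eqs. (2) and (10).

(c) Apply Theorem 1 with $v=bN^{-1/3}-(B_N-1)$. By part (b), $N^{1/3}v=b+O(N^{-c})$ if $\sigma<5/12$, and $N^{1/3}v=b-A_{5/12}+O(N^{-c})$ if $\sigma=5/12$. Equation (16) proves the first two cases.

If $\sigma>5/12$, then $\theta=-v=(1+o(1))A_\sigma N^{4\sigma-2}$, and $N\xi^3=(N\theta^3)^{-1/2}=O(N^{-c})$. Equation (17) gives $\nu(X^2)\to1$ and $\nu(X^4)\to3$ for the SK model. Theorem 1 transfers both limits to the chain. Since $\chi_{SG}=\nu(X^2)/\theta$, the last case follows. ∎

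## V. Summary and Conclusions

The agreement between the non-extensive chain and the SK model goes well beyond the limiting transition temperature. For every $\sigma<1/2$ it extends to the joint law of the overlaps in the critical window, with no rescaling of temperature or overlap, provided that the window is centered at $1/T^2=B_N$. Theorem 1 needs neither translation invariance nor a positive definite profile.

The displacement of the center cannot always be ignored. At $T=1$,

$$
\chi_{SG}=N^{\min(1/3,\;2-4\sigma)+o(1)},
$$

so the scaling form (1) with $T_c=1$ fails for $\sigma>5/12$.

The undiluted simulations of Ref. [3] used $\sigma\le1/4$, where the displacement is only $O(N^{-1}\log N)$. For $\sigma>1/3$ it exceeds the $N^{-2/3}$ correction used there to extrapolate intersection temperatures. This suggests that such fits then need a term in $N^{4\sigma-2}$, although we have not proved a statement about intersection temperatures. Our theorems also do not cover the diluted model, the marginal case $\sigma=1/2$, or fixed $T<1$.

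## Appendix A: Smallness of local overlaps

Both appendices use Chen's convexity theorem [13]. It states that if $\log L$ is a convex function of a Gaussian vector, and $L$ has all positive moments, then

$$
\varphi(s)=s^{-1}\log[L^s]_{\rm av},\qquad\varphi(0)=[\log L]_{\rm av},
$$

is convex on $\mathbb R$. We take $L$ to be the partition function divided by its mean, so that $\varphi(1)=0$.

**Lemma A.** *For the interpolating model of Sec. III, and any real $w$ with $\|w\|_p\le CN^{-\gamma}$,*

$$
\nu\big(|w\cdot\tau^e|>N^{-\delta}\big)\le\exp(-cN^{1-\gamma/2}).
$$

*Proof.* For $F\ge0$, averaging over the disorder gives

$$
[L^2\langle F(\tau)\rangle]_{\rm av}\le E_0\big[F(\tau)\,e^{\tau\cdot V\tau/2}\big],
$$

where $E_r$ is the product measure on $\{\pm1\}^N$ with mean $r$. On $\{q=r\}$, the uniform measure is at most $e^{-N(r^2/2+r^4/12)}$ times the measure with mean $r$. On the same set, with $\phi=\tau-r\mathbf 1$,

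$$
\tau\cdot V\tau\le NBr^2+\phi\cdot A\phi,
$$

where $A$ is the positive part of $\lambda D$. We have $0\le A\le1-c_0/2$ and $\operatorname{tr}A\le CN\varepsilon$.

Hoeffding's bound $E_re^{h\cdot\phi}\le e^{\|h\|_2^2/2}$ and Gaussian linearization of the quadratic form give

$$
E_r\,e^{\phi\cdot A\phi/2+h\cdot\phi}\le\det(1-A)^{-1/2}\,e^{h\cdot(1-A)^{-1}h/2}\le e^{CN\varepsilon+C\|h\|_2^2}.
$$

Therefore

$$
\big[L^2\langle e^{h\cdot(\tau-q\mathbf 1)}\mathbf 1_{q=r}\rangle\big]_{\rm av}\le\exp\big(CN^{1-\gamma}+C\|h\|_2^2-Nr^4/12\big).\tag{A1}
$$

Split $w=w'+w''$, where $w'$ contains the entries exceeding $N^{\gamma/4-1}$ in absolute value. Then $\|w'\|_1\le CN^{-\gamma^2/4}$ and $\|w''\|_2^2\le CN^{\gamma/4-1}$. Let $\mathcal E$ be the event that $|q|$ or $|w''\cdot(\tau-q\mathbf 1)|$ exceeds $N^{-\gamma/8}$. Outside $\mathcal E$ we have $|w\cdot\tau|\le N^{-\delta}$.

Equation (A1) and Chernoff's bound give $[L^2\langle\mathbf 1_{\mathcal E}\rangle]_{\rm av}\le\exp(-cN^{1-\gamma/2})$. They also give $[L^2]_{\rm av}\le\exp(CN^{1-\gamma})$. Convexity of $\varphi$ at the points $-2,1,2$ implies $[L^{-2}]_{\rm av}\le[L^2]_{\rm av}^3$. The lemma now follows from

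$$
\nu(\mathcal E)\le[\langle\mathbf 1_{\mathcal E}\rangle^{1/2}]_{\rm av}\le[L^2\langle\mathbf 1_{\mathcal E}\rangle]_{\rm av}^{1/2}\,[L^{-2}]_{\rm av}^{1/2}.\qquad∎
$$

## Appendix B: Overlap tails of the SK model

The following auxiliary estimate uses a two-replica bound of Guerra–Talagrand type [7]. A related cubic estimate, for a reweighted overlap law, appears in Ref. [10]. Chen's theorem was applied to the critical SK model in Ref. [14].

**Lemma B.** *Fix $b>0$. For $3/4\le B\le1+bN^{-1/3}$ and $\theta=\max(|B-1|,N^{-1/3})$,*

$$
\nu_{SK,B}(q=r)\le N^C\exp\big(-cN(|r|^3+\theta r^2)\big).
$$

*Proof.* Adding an independent Gaussian constant to $-\mathcal H/T$ gives a process $U$ with covariance $NBq^2/2$ and the same Gibbs measure. Define $L$ using $U$. By symmetry we may take $r\ge0$. Put $Z_r=L^2\langle\mathbf 1_{q=r}\rangle$.

On pairs of configurations with overlap $r$, consider the two processes

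$$
Y=U(S^1)+U(S^2)+r\sqrt{2NB}\,x_0,\qquad Y'=\sqrt{Br}\sum_ix_i(S_i^1+S_i^2),
$$

where the $x_i$ are independent standard Gaussians. Since $(q^2+r^2)/2\ge rq$, the covariance of $Y$ dominates that of $Y'$ entry by entry.

Kahane's inequality [15] states that, in this situation, a concave function of a positive combination of the variables $e^{Y-\operatorname{Var}Y/2}$ has expectation no larger than the corresponding quantity for $Y'$. Apply it to the power $3/4$. Here

$$
\operatorname{Var}\big(U(S^1)+U(S^2)\big)=NB(1+r^2),\qquad\operatorname{Var}Y'=2NBr(1+r).
$$

Integrating out $x_0$, and dropping the overlap constraint for $Y'$, we obtain

$$
N^{-1}\log[Z_r^{3/4}]_{\rm av}\le-\tfrac3{16}Br^2-\tfrac34Br+\psi(Br),\qquad\psi(s)=\log E\cosh^{3/2}(\sqrt s\,x).
$$

Integration by parts gives $\psi'=\frac34+\frac38\Theta$, where $\Theta(s)$ is the mean of $\tanh^2(\sqrt s\,x)$ under the Gaussian measure tilted by $\cosh^{3/2}(\sqrt s\,x)$. Raising the exponent $3/2$ to $2$ increases this mean, so $\Theta(s)\le\tanh s$. Also $\Theta(s)=s-s^2/2+O(s^3)$. Hence $\Theta(s)\le s-cs^2$ on $[0,2]$, and

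$$
\log[Z_r^{3/4}]_{\rm av}\le\tfrac3{16}NB(B-1)r^2-cNr^3 .
$$

Let $\Delta(B)=-\varphi(0)\ge0$. Convexity at the points $-3/2,0,1$ gives $\log[L^{-3/2}]_{\rm av}\le\frac{15}4\Delta$. Since $Z_r\le L^2$,

$$
\nu(q=r)\le[(Z_r/L^2)^{3/8}]_{\rm av}\le\exp\big(2\Delta+\tfrac3{32}NB(B-1)r^2-cNr^3\big),\tag{B1}
$$

by the Cauchy–Schwarz inequality.

It remains to show that $\Delta\le C\log N$. For $B\le1$, convexity gives

$$
\Delta\le\varphi(2)=\tfrac12\log E_0\,e^{NBq^2/2}\le\tfrac12\log(N+1).
$$

For $1\le B\le1+bN^{-1/3}$, Eq. (B1) gives $\nu(q^2)\le C\big((\Delta+\log N)/N\big)^{2/3}$. Since $\Delta'(B)=N\nu(q^2)/4$, the quantity $(\Delta+\log N)^{1/3}$ increases by at most a constant over this interval.

Thus $\Delta\le C\log N$ throughout. For $B\le1-N^{-1/3}$, Eq. (B1) is now the claim. For larger $B$, terms of order $N^{2/3}r^2$ are absorbed by the cubic term at the cost of a constant. ∎
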